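# The deformed Hermitian–Yang–Mills equation on almost Hermitian manifolds: the optimal range of phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a priori estimates of all orders for the equation $\sum_i\arctan\lambda_i=h(x)$ on a closed almost Hermitian manifold, assuming only a $\mathcal C$-subsolution and $h\ge (n-2)\pi/2$. The phase may equal the critical value on an arbitrary set. It may even drop below it by an amount depending on the data. In the same range we give a necessary and sufficient condition for solvability. Both results fail, already on Kähler manifolds, if $(n-2)\pi/2$ is replaced by any smaller number.

## 1. Introduction

Let $(M,J,\chi)$ be a closed connected almost Hermitian manifold of real dimension $2n\ge4$, with Riemannian metric $g$. Fix a smooth linear bundle map $Z$ from real $1$-forms to real $(1,1)$-forms; the main case is $Z=0$. For a smooth real $(1,1)$-form $\omega$, not necessarily closed, put
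$$\mathcal Du=\sqrt{-1}\partial\bar\partial u+Z(du),\qquad \omega_u=\omega+\mathcal Du .$$
We identify real $(1,1)$-forms with Hermitian matrices by means of unitary frames, so that $\chi=I$. If $W$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, set
$$\Theta(W)=\sum_{i=1}^n\arctan\lambda_i,\qquad \Theta_\infty(W)=\frac\pi2+\sum_{i=2}^n\arctan\lambda_i,\qquad \Theta_c=\frac{(n-2)\pi}2 .$$
The deformed Hermitian–Yang–Mills equation with phase $h\in C^\infty(M)$ is
$$\Theta(\omega_u)=h. \tag{1.1}$$
A smooth function $\underline u$ is a *$\mathcal C$-subsolution* if $\Theta_\infty(\omega_{\underline u})>h$ on $M$ [Sz, CJY]. Every solution is one.

### Previous results

* Collins–Jacob–Yau [CJY] proved a priori estimates on Kähler manifolds, given a $\mathcal C$-subsolution, when $\min h>\Theta_c$. Lin [L] treated supercritical phases on Hermitian manifolds.
* On almost Hermitian manifolds, Huang–Zhang–Zhang [HZZ] proved the estimates when $\min h>(n-1)\pi/2$. They obtained existence when $h$ is constant and there is also a hypercritical supersolution.
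* Huang–Zhang [HZ] extended these estimates to $h\ge\Theta_c+\delta$, with constants depending on $\delta>0$. Huang [H] gave a solvability criterion for supercritical phases, using the sup-slope of Guo–Song [GS1]. These are the best results we know on almost Hermitian manifolds.
* Fu–Yau–Zhang [FYZ] solved the critical equation when $\chi$ is Kähler, $\omega$ is closed and $h$ is the *constant* $\Theta_c$. The subsequent papers [FLZZ, FM] also concern closed forms on Kähler manifolds.

### New results

Define
$$c_-(h)=\sup_{v\in C^\infty(M)}\min_M\big(\Theta(\omega_v)-h\big),\qquad c_+(h)=\inf_{v\in C^\infty(M)}\max_M\big(\Theta(\omega_v)-h\big).$$
These are versions of the slopes of [GS1], with no admissibility condition on $v$. At a maximum point of $v-w$ we have $\omega_v\le\omega_w$. Hence $c_-(h)\le c_+(h)$, and both numbers vanish if (1.1) has a solution.

**Theorem 1.1.** *For all $\gamma,\Lambda>0$ there is $\epsilon_0>0$, depending only on $(M,J,\chi,Z)$, $\gamma$ and $\Lambda$, with the following property. Let $\omega,h,\underline u$ be smooth, with*
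$$\|\omega_{\underline u}\|_{C^2}+\|h\|_{C^2}\le\Lambda,\qquad \Theta_\infty(\omega_{\underline u})\ge h+\gamma, \tag{1.2}$$
*and suppose that $h\ge\Theta_c-\epsilon_0$.*

*(a) Every smooth solution of (1.1) with $\sup_M(u-\underline u)=0$ satisfies*
$$\|u-\underline u\|_{C^{k+1,\beta}}\le C\qquad(k\ge2,\ 0<\beta<1),$$
*where $C$ depends only on $(M,J,\chi,Z)$, $\gamma,\Lambda,k,\beta$ and a bound for $\|\omega_{\underline u}\|_{C^k}+\|h\|_{C^k}$.*

*(b) Equation (1.1) has a smooth solution if and only if $c_-(h)\le0\le c_+(h)$, that is, if and only if $\Theta(\omega_v)-h$ has a zero for every smooth $v$. The solution is unique up to a constant.*

In particular, for any $h\ge\Theta_c$, equation (1.1) is solvable exactly when it has a $\mathcal C$-subsolution and $c_-(h)\le 0\le c_+(h)$. To our knowledge, for nonconstant phases that reach $\Theta_c$ the theorem is new even on Kähler manifolds.

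**Corollary 1.2.** *Let $h\ge\Theta_c$ be a constant for which a $\mathcal C$-subsolution exists.*

*(i) If $\Theta_c\le\Theta(\omega_{\hat u})\le h$ for some smooth $\hat u$, then $\Theta(\omega_u)=h+c\ge\Theta_c$ for some smooth $u$ and some constant $c\le0$.*

*(ii) Suppose that $J$ is integrable, $Z=0$, $d\omega=0$ and $\partial\bar\partial\chi=\partial\bar\partial(\chi^2)=0$. Then (1.1) is solvable if and only if $\operatorname{Im}\big(e^{-\sqrt{-1}h}\int_M(\chi+\sqrt{-1}\omega)^n\big)=0$.*

Part (i) extends [HZZ, Theorem 1.2]. Part (ii) contains the existence theorem of [FYZ]. The next result shows that the threshold $\Theta_c$ is optimal, so $\epsilon_0$ cannot be independent of the data.

**Theorem 1.3.** *Let $n\ge2$ and $-n\pi/2<\theta<\Theta_c$, and take $Z=0$. There are a compact Kähler $n$-fold, a closed form $\omega$, a smooth function $\underline u$, a number $\gamma>0$ and phases $h_t$, $0\le t\le t_0$, such that:*

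1. *$h_t\to h_0\equiv\theta$ in $C^\infty$ as $t\to0$, and $\Theta_\infty(\omega_{\underline u})\ge h_t+\gamma$ for all $t$;*
2. *for $t>0$ the equation $\Theta(\omega_{u_t})=h_t$ has a smooth solution, and $\sup_M\|\omega_{u_t}\|\ge\cot t$;*
3. *$c_-(\theta)=c_+(\theta)=0$, but $\Theta(\omega_u)=\theta$ has no smooth solution.*

### Method

At the critical phase $\lambda_n$ has no pointwise lower bound, and all coefficients of the linearized operator may be small. We compensate with a subsolution inequality that also controls $h-\Theta_c$ (Lemma 2.2). It is paired with the inequality $|\nabla h|^2\le C(h-\Theta_c)$, which Bhattacharya–Mooney–Shankar [BMS] used for the real equation.

The gradient bound comes from a modulus of continuity together with an estimate of Hou–Ma–Wu type [HMW]. Chu–Liu [CL], building on work of Cheng–Xu, use this scheme, with sup-convolutions, for Hessian equations on Kähler manifolds; see also [GS2]. The additional point here is that sup-convolution strictly increases the phase, as a Lewy–Yuan rotation does. This gain absorbs the variation of $h$ (Lemma 3.3).

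For the second-order estimate we use the largest eigenvalue of the real Hessian, following Chu–Tosatti–Weinkove [CTW] and [CM, CHZ]. Our treatment of the third-order terms needs neither strict concavity nor a lower bound for $\lambda_n$.

## 2. Pointwise inequalities

Write $\Psi=\Theta-\Theta_c$, so that $\Psi<\pi$. For a Hermitian matrix $W$, let $\|W\|$ be its operator norm and put
$$F=(I+W^2)^{-1},\qquad f_i=\frac1{1+\lambda_i^2},\qquad\mathcal F=\sum_if_i .$$
If $W$ is diagonal, the standard formulas for spectral functions give
$$D\Theta(W)X=\operatorname{tr}(FX),\qquad -D^2\Theta(W)(X,X)=\sum_{i\ne k}(\lambda_i+\lambda_k)f_if_k|X_{i\bar k}|^2+2\sum_i\lambda_i(f_iX_{i\bar i})^2. \tag{2.1}$$

The next lemma expresses Yuan's convexity of the superlevel sets [Y] and the known concavity of $-\cot\Psi$ (see [Ch]). We include a proof.

**Lemma 2.1.** *Let $\Psi(W)\ge0$.*

*(a) $\lambda_i+\lambda_k\ge0$ for $i\neq k$. In particular $\operatorname{tr}W\ge0$, $\|W\|=\lambda_1$ and $f_1=\min_if_i$.*

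*(b) Let $x\in\mathbb R^n$. If $\Psi(W)>0$, then $\sum\lambda_ix_i^2\ge-\cot\Psi(W)\,(\sum x_i)^2$. If $\Psi(W)=0$ and $\sum x_i=0$, then $\sum\lambda_ix_i^2\ge0$.*

*(c) The sets $\{\Psi\ge s\}$, $0\le s<\pi$, are convex. If $\Psi(B)\ge s>0$, then*
$$\operatorname{tr}F(B-W)\ge\frac{\sin\Psi(W)\,\sin(s-\Psi(W))}{\sin s}.$$

*Proof.* The angles $\theta_i=\operatorname{arccot}\lambda_i\in(0,\pi)$ have sum $\pi-\Psi(W)$. Thus $\theta_i+\theta_k\le\pi$, which gives (a).

For $a,b>0$ with $a+b<\pi$,
$$x^2\cot a+y^2\cot b-(x+y)^2\cot(a+b)=\frac{\frac{\sin b}{\sin a}x^2+\frac{\sin a}{\sin b}y^2-2xy\cos(a+b)}{\sin(a+b)}\ge0 .$$
Apply this repeatedly, to $\theta_1,\dots,\theta_n$ if $\Psi(W)>0$ and to $\theta_1,\dots,\theta_{n-1}$ if $\Psi(W)=0$. This gives (b).

By (2.1), (a) and (b), the function $-\cot\Psi$ has nonpositive Hessian on $U=\{\Psi>0\}$. The set $U$ is connected: it is stable under adding $tI$ with $t\ge0$, and it contains all matrices $\ge RI$ for large $R$. On a segment $[B_0,B_1]\subset U$, concavity gives $\Psi\ge\min(\Psi(B_0),\Psi(B_1))$. So the pairs whose segment lies in $U$ form a nonempty open and closed subset of $U\times U$. Therefore $U$ is convex and $-\cot\Psi$ is concave on it. Since $\{\Psi\ge0\}=\overline U$, all the stated sets are convex.

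If $\Psi(W)>0$, the tangent plane inequality gives
$$-\cot s\le-\cot\Psi(B)\le-\cot\Psi(W)+\frac{\operatorname{tr}F(B-W)}{\sin^2\Psi(W)},$$
which is the inequality in (c). If $\Psi(W)=0$, apply it to $W+tI$ and let $t\downarrow0$. ∎

**Standing assumptions, through Section 5.** Replacing $\omega$ by $\omega_{\underline u}$, we take $\underline u=0$. We assume (1.2) and
$$\psi:=h-\Theta_c\ge0 .$$
Then $\psi\le\pi-\gamma$. We let $u$ be a smooth solution with $\sup u=0$. We put $W=\omega_u$ and $L\zeta=\operatorname{tr}(F\,\mathcal D\zeta)$. Constants are called *uniform* if they depend only on $(M,J,\chi,Z),\gamma,\Lambda$. The letters $c,C$ denote positive uniform constants.

Taylor's formula for the nonnegative function $\psi$ along geodesics gives, with $d=d(x,y)$,
$$|\nabla h|^2\le C\psi,\qquad \psi(y)\ge\psi(x)-C\sqrt{\psi(x)}\,d-Cd^2. \tag{2.2}$$

**Lemma 2.2.** *There are uniform constants $\kappa\in(0,1)$ and $R\ge1$ such that, at every point of $M$ and for every Hermitian $E\ge0$ with $\|E\|\ge R$,*
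$$\operatorname{tr}F(\omega+E-W)\ge2\kappa(\mathcal F+\psi). \tag{2.3}$$
*In particular,*
$$-Lu\ge2\kappa(\mathcal F+\psi)-Rf_1. \tag{2.4}$$

*Proof.* Let $B=\omega+E-2\kappa I$. Then $\lambda_i(B)\ge\lambda_i(\omega)-2\kappa$ and $\lambda_1(B)\ge R-\|\omega\|-2$. For $\kappa$ small and $R$ large, (1.2) gives $\Psi(B)\ge\psi+\gamma/2$. By Lemma 2.1(c) and $\psi\le\pi-\gamma$,
$$\operatorname{tr}F(B-W)\ge\sin\psi\,\sin(\gamma/2)\ge c(\gamma)\psi .$$
This proves (2.3) once $2\kappa\le c(\gamma)$. For (2.4), take $E$ to be $R$ times the projection onto a $\lambda_1$-eigenvector of $W$. ∎

## 3. The modulus of continuity

In a coordinate chart with a smooth unitary frame $e_1,\dots,e_n$,
$$\mathcal D\phi=\Pi_x(D^2\phi)+\sum_\alpha b^\alpha(x)\,\partial_\alpha\phi,\qquad \Pi_x(N)_{i\bar j}=N(e_i(x),\bar e_j(x)), \tag{3.1}$$
with smooth Hermitian matrices $b^\alpha$. If $N\ge0$ is real symmetric, then $\Pi_x(N)\ge0$ and $\operatorname{tr}\Pi_x(N)=\frac12\operatorname{tr}_gN$. We use charts and frames with uniform bounds. Formula (3.1) makes sense wherever $\phi$ has a second-order Taylor expansion. For a semiconcave function this holds almost everywhere, by Alexandrov's theorem.

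We use the Alexandrov–Bakelman–Pucci method of Błocki and Székelyhidi [Sz] in the following form.

**Lemma 3.1.** *Let $\phi$ be semiconcave on $M$ and $0<\sigma\le1$. There is a measurable set $P$ on which $\phi$ is twice differentiable, $\phi\le\min\phi+\sigma$ and $\mathcal D\phi+\sigma I\ge0$, and for which*
$$\int_P\|\mathcal D\phi+\sigma I\|^{2n}\ge c\,\sigma^{2n}.$$
*The constant $c$ is independent of $\phi$ and $\sigma$.*

*Proof.* Take a unit coordinate ball centred at a minimum point of $\phi$. Put $\tilde\phi=\phi+s|x|^2$, where $s=\sigma/C_0$ and $C_0\geq 1$ is large. For $|p|<s/2$, the function $\tilde\phi-p\cdot x$ attains its minimum over the closed ball only at interior points. Let $P$ be the set of all these points.

By semiconcavity, $D\tilde\phi$ exists on $P$ and its restriction to $P$ is locally Lipschitz. Its image contains the ball of radius $s/2$. The area formula gives $\int_P\det D^2\tilde\phi\ge cs^{2n}$. Discard from $P$ the null set where $\phi$ is not twice differentiable.

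On $P$ we have $\phi\le\min\phi+s/2$, $|D\phi|\le3s$ and $D^2\tilde\phi\ge0$. For $C_0$ large, (3.1) gives $\mathcal D\phi+\sigma I\ge\Pi_x(D^2\tilde\phi)\ge0$. Hence
$$\det D^2\tilde\phi\le C(\operatorname{tr}_gD^2\tilde\phi)^{2n}\le C\|\mathcal D\phi+\sigma I\|^{2n}.\qquad∎$$

**Lemma 3.2.** *There is a uniform $m\ge1$ with $-m\le u\le0$. Moreover, for small $r$ the function $u^{(r)}(x)=\sup_{B_r(x)}u$ satisfies $\|u^{(r)}-u\|_{L^2}\le Cr$.*

*Proof.* Since $\operatorname{tr}W\ge0$, we have
$$\Delta_gu+Xu\ge-C \tag{3.2}$$
for a fixed smooth vector field $X$. Apply the weak Harnack inequality [GT, Theorem 8.18] to $-u$ along chains of balls starting at a maximum point of $u$. This gives $\|u\|_{L^1}\le C$.

Now apply Lemma 3.1 with $\phi=u$ and $\sigma=\kappa$. On $P$, the matrix $E=\mathcal Du+\kappa I\ge0$ satisfies $\omega+E-W=\kappa I$. So (2.3) forces $\|E\|<R$, and therefore $|P|\ge c$. Since $u\le\min u+1$ on $P$, the $L^1$ bound gives $\min u\ge-C$.

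Multiplying (3.2) by $u+m$ and integrating by parts gives $\|\nabla u\|_{L^2}\le C$. The local maximum principle [GT, Theorem 9.20], applied to $u-u(x)$, gives
$$\big(u^{(r)}(x)-u(x)\big)^2\le Cr^{-2n}\int_{B_{2r}(x)}|u(y)-u(x)|^2\,dy+Cr^4 .$$
The integral of the right side over $x\in M$ is at most $Cr^2\|\nabla u\|_{L^2}^2+Cr^4$. ∎

For small $\delta>0$ define
$$v_\delta(x)=\max_{y\in M}\Big(u(y)-\frac{d(x,y)^2}{\delta}\Big).$$
Then $u\le v_\delta\le0$, and every maximizer satisfies $d(x,y)^2\le m\delta$. Hence $v_\delta$ is semiconvex, and Lemma 3.2 gives
$$\|v_\delta-u\|_{L^2}\le C\sqrt\delta. \tag{3.3}$$

**Lemma 3.3.** *There are uniform constants $\sigma_0\in(0,1)$ and $C_1$ with the following property. Let $0<\delta\le\sigma\le\sigma_0$. Suppose that $v=v_\delta$ is twice differentiable at $x$, and that a maximizer $y$ for $v(x)$ satisfies $d(x,y)^2\le8\sigma\delta$. Then, at $x$,*
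$$\operatorname{tr}F(\omega_v-W)\ge-C_1\sigma(\mathcal F+\psi).$$

*Proof.* **Step 1: a matrix inequality.** Work in one chart containing $x$ and $y$. Write $d=d(x,y)$, and let $\varrho$ be the squared distance function. The function
$$(x',y')\longmapsto v(x')-u(y')+\varrho(x',y')/\delta$$
is nonnegative and vanishes at $(x,y)$.

Near the diagonal $\varrho$ is smooth, and it vanishes on the diagonal together with its differential. So in the variables $x'$ and $z=x'-y'$ we have $\partial_{x'}\varrho,\ \partial_{x'}^2\varrho=O(|z|^2)$ and $\partial_z\varrho,\ \partial_{x'}\partial_z\varrho=O(|z|)$. The first and second derivative tests therefore give
$$|Du(y)|\le \frac{Cd}\delta,\qquad|Dv(x)-Du(y)|\le \frac{Cd^2}\delta,$$
$$D^2v(x)(X,\bar X)\ge D^2u(y)(Y,\bar Y)-\frac C\delta\big(|X-Y|^2+d^2|X|^2\big)\qquad(X,Y\in\mathbb C^{2n}).$$

For $\xi,\eta\in\mathbb C^n$ take $X=\sum\xi^ie_i(x)$ and $Y=\sum\eta^ie_i(y)$, so that $|X-Y|\le C(|\xi-\eta|+d|\xi|)$. Write $B[\xi]=\sum B_{i\bar j}\xi^i\bar\xi^j$ and $W'=\omega_u(y)$. By (3.1), the terms of order zero and one in $\omega_v(x)[\xi]-W'[\eta]$ are bounded in absolute value by
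$$C\frac{d^2}\delta|\xi|^2+C\Big(1+\frac d\delta\Big)\big(d|\xi|^2+|\xi||\xi-\eta|+|\xi-\eta|^2\big)\le C\Big(\delta+\frac{d^2}\delta\Big)|\xi|^2+\frac C\delta|\xi-\eta|^2 .$$
Thus, for a uniform $C_2\ge1$ and all $\xi,\eta$,
$$\omega_v(x)[\xi]+C_2\sigma|\xi|^2\ge W'[\eta]-\frac{|\xi-\eta|^2}{2t},\qquad t:=\frac\delta{2C_2}. \tag{3.4}$$

**Step 2: the gain in phase.** After a constant unitary change of frame, $W'=\operatorname{diag}(\lambda_i')$. Taking $\xi=0$ in (3.4) gives $\lambda_1'\le1/(2t)$. By Lemma 2.1(a), $|t\lambda_i'|\le\frac12$ for all $i$.

Now take $\eta^i=(1+t\lambda_i')\xi^i$. When $|t\lambda|\le\frac12$ we have $\lambda(1+t\lambda)^2-t\lambda^2/2\ge\lambda+t\lambda^2$. Hence
$$B:=\omega_v(x)+(C_2\sigma+t)I\ \ge\ \operatorname{diag}\big(\lambda_i'+t(1+\lambda_i'^2)\big).$$
For $|t\lambda|\le\frac12$ and $0<t\le1$,
$$\arctan\big(\lambda+t(1+\lambda^2)\big)-\arctan\lambda=\arctan\frac t{1+t\lambda}\ge\frac t2 .$$
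Since $n\ge2$, it follows that $\Psi(B)\ge\psi(y)+t$.

**Step 3: comparison with the phase at $x$.** We have $d^2\le16C_2\sigma t$. By (2.2) and Young's inequality, if $\sigma_0$ is small then
$$\Psi(B)\ge(1-a)\psi(x)+t/2,\qquad\text{where } a=C\sigma\le\tfrac12 .$$
If $\psi(x)=0$, Lemma 2.1(c) gives $\operatorname{tr}F(B-W)\ge0$. Otherwise it gives, at $x$,
$$\operatorname{tr}F(B-W)\ge-\frac{\sin\psi\,\sin(a\psi)}{\sin((1-a)\psi)}\ge-2a\psi,$$
because $\sin((1-a)\psi)\ge(1-a)\sin\psi$. Since $t\le\sigma$, the lemma follows. ∎

**Proposition 3.4.** *For each $\tau\in(0,\frac12)$ there is $r>0$, depending only on $\tau$ and uniform constants, such that $|u(x)-u(y)|\le C\tau$ whenever $d(x,y)\le r$.*

*Proof.* Let $\sigma=\tau\min\{\sigma_0,\kappa/(1+C_1)\}$ and
$$q(\delta)=\max_M\big((1-\tau)v_\delta-u\big).$$
The function $q$ is nondecreasing, with values in $[0,m]$. So among the numbers $\delta=2^{-j}\sigma^2$, $1\le j\le\lceil m/\sigma\rceil$, there is one with $q(2\delta)-q(\delta)\le\sigma$. Fix it and write $v=v_\delta$. Apply Lemma 3.1 to $\phi=u-(1-\tau)v$, whose minimum is $-q(\delta)$.

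Let $x\in P$, and let $y$ be a maximizer for $v(x)$, at distance $d$ from $x$. Then $v_{2\delta}(x)\ge v(x)+d^2/(2\delta)$, so
$$q(2\delta)\ge-\phi(x)+\frac{d^2}{4\delta}\ge q(\delta)-\sigma+\frac{d^2}{4\delta}.$$
Thus $d^2\le8\sigma\delta$, and Lemma 3.3 applies at $x$.

The matrix $E=\mathcal D\phi+\sigma I\ge0$ satisfies
$$\tau\,(\omega+E/\tau-W)=\sigma I-(1-\tau)(\omega_v-W).$$
Therefore
$$\operatorname{tr}F(\omega+E/\tau-W)\le(1+C_1)\frac\sigma\tau(\mathcal F+\psi)\le\kappa(\mathcal F+\psi).$$
By (2.3), $\|E\|<\tau R$ on $P$. Lemma 3.1 then gives $|P|\ge c(\sigma/\tau R)^{2n}$, which is a uniform positive constant.

On $P$ we have $q(\delta)\le\sigma+\tau m+(v-u)$. Averaging over $P$ and using (3.3) gives $q(\delta)\le C\tau$. Since $u\le0$, for all $x,y\in M$ we obtain
$$u(y)-u(x)\le(1-\tau)u(y)-u(x)\le q(\delta)+d(x,y)^2/\delta .$$
It suffices to take $r^2=\tau\sigma^22^{-\lceil m/\sigma\rceil}$. ∎

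## 4. The real Hessian

Let $\nabla$ be the canonical connection. It satisfies $\nabla g=0$ and $\nabla J=0$, and its torsion satisfies $T(e_i,\bar e_j)=0$. Our convention is $\nabla^ku(X,\dots)=(\nabla_X\nabla^{k-1}u)(\dots)$. Tensors are extended complex-linearly, and complex tensors carry their Hermitian norms.

Let $H$ be the symmetric part of $\nabla^2u$. Then
$$(\sqrt{-1}\partial\bar\partial u)_{i\bar j}=\nabla^2u(e_i,\bar e_j)=H(e_i,\bar e_j).$$
Put $K=1+\sup_M|\nabla u|^2$.

**Proposition 4.1.** *$\sup_M|H|\le CK$.*

*Proof.* Since $\operatorname{tr}W\ge0$, we have $\operatorname{tr}_gH\ge-C\sqrt K$. So it suffices to bound the largest eigenvalue of $H$, and we may assume it is positive somewhere. Let $s=|\nabla u|^2$ and $\varphi(s)=-\frac14\log(2K-s)$. Then
$$\frac1{8K}\le\varphi'\le\frac1{4K},\qquad\varphi''=4(\varphi')^2 .$$
On unit tangent vectors $V$ with $H(V,V)>0$ consider
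$$Q=\log H(V,V)+\varphi(s)+e^{-Nu}.$$
Let $(x_0,V)$ be a maximum point and $\mu=H(V,V)$. The oscillation of the last two terms of $Q$ is bounded in terms of $N$ and $m$. So it suffices to bound $\mu/K$.

Put
$$a=Ne^{-Nu(x_0)},\qquad\varepsilon=\varepsilon_1e^{Nu(x_0)},\qquad\text{so that }\ \varepsilon\le\varepsilon_1,\quad \varepsilon a=\varepsilon_1N .$$
We will choose first a small uniform $\varepsilon_1$ and then a large uniform $N$. By Lemma 3.2, $a$ and $1/\varepsilon$ are bounded in terms of these choices. We assume that $\mu/K\ge1$ is large in terms of $\varepsilon_1$ and $N$, and derive a contradiction. Below, $C$ and the constants in $O(\cdot)$ do not depend on $\varepsilon_1$ or $N$.

All computations are at $x_0$, where $|\nabla^2u|\le C\mu$. Choose a unitary frame in which $W=\operatorname{diag}(\lambda_i)$. Choose an orthonormal eigenbasis $V_1=V,V_2,\dots,V_{2n}$ of $H$, with eigenvalues $\mu_\alpha\le\mu$. Define
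$$\mathcal E=\sum_if_i|H(e_i,\cdot)|^2,\qquad \ell_i=(\nabla_{e_i}H)(V,\cdot),\qquad b_i=\frac{|\ell_i(V)|^2}\mu,\qquad G_i=2\sum_{\alpha>1}\frac{|\ell_i(V_\alpha)|^2}{\mu+1-\mu_\alpha}.$$
We have
$$|\ell_i|^2\le C\mu(b_i+G_i),\qquad 1\le\mathcal E+CK\mathcal F,\qquad f_1\mu^2\le2\mathcal E. \tag{4.1}$$
The first inequality holds because $|\mu_\alpha|\le C\mu$. The second follows from $\sum f_i(1+\lambda_i^2)=n\ge2$ and $\lambda_i^2\le2|H(e_i,\cdot)|^2+CK$. The third follows from $\sum_i|H(e_i,V)|^2=\mu^2/2$.

**Step 1: commutation.** By the Ricci identity, interchanging two adjacent arguments $X,Y$ of $\nabla^ku$ changes it by $\pm\nabla^{k-1}u(\dots,T(X,Y),\dots)$, with the other arguments unchanged, plus a term $O(\sum_{1\le j\le k-2}|\nabla^ju|)$. Hence $\nabla^3u$ is symmetric, and equal to $\nabla H$, up to $O(\mu)$. Also, for unit $X$,
$$\nabla^3u(e_i,\bar e_i,X)=\nabla^3u(X,e_i,\bar e_i)+O\big(|H(e_i,\cdot)|+\sqrt K\big), \tag{4.2}$$
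$$\nabla^4u(e_i,\bar e_i,V,V)=\nabla^4u(V,V,e_i,\bar e_i)+O(|\ell_i|+\mu). \tag{4.3}$$
Indeed, each torsion term in (4.2) retains one of $e_i,\bar e_i$ as an argument. Each torsion term in (4.3) retains one of $e_i,\bar e_i$ and one $V$.

Let $Z_i$ be the real vector with $Z(d\zeta)_{i\bar i}=d\zeta(Z_i)$. Then $L\zeta=\sum f_i(\nabla^2\zeta(e_i,\bar e_i)+Z_i\zeta)$. Differentiating $W=\omega+\mathcal Du$ gives
$$\begin{aligned}(\nabla_XW)_{i\bar i}&=\nabla^3u(X,e_i,\bar e_i)+\nabla^2u(X,Z_i)+O(\sqrt K),\\(\nabla^2_{V,V}W)_{i\bar i}&=\nabla^4u(V,V,e_i,\bar e_i)+\nabla^3u(V,V,Z_i)+O(\mu),\\(\nabla_VW)_{i\bar k}&=\ell_i(\bar e_k)+O(\mu).\end{aligned} \tag{4.4}$$

**Step 2: differentiating the equation.** We have $\sum f_i(\nabla_XW)_{i\bar i}=Xh$. Put $x_i=f_i(\nabla_VW)_{i\bar i}$, so that $\sum x_i=Vh$. If $\psi(x_0)>0$, Lemma 2.1(b) and (2.2) give
$$\sum\lambda_ix_i^2\ge-|Vh|^2/\psi\ge-C .$$
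If $\psi(x_0)=0$, then $Vh=0$ and $\sum\lambda_ix_i^2\ge0$. In both cases, differentiating the equation twice and using (2.1) gives
$$\sum_if_i(\nabla^2_{V,V}W)_{i\bar i}\ge\mathcal A-C,\qquad\mathcal A:=\sum_{i\ne k}(\lambda_i+\lambda_k)f_if_k|(\nabla_VW)_{i\bar k}|^2. \tag{4.5}$$
Every term of $\mathcal A$ is nonnegative, by Lemma 2.1(a).

Next,
$$Ls=2\sum_if_i\Big(|\nabla_{e_i}du|^2+\nabla^3u(e_i,\bar e_i,\nabla u)+\nabla^2u(Z_i,\nabla u)\Big).$$
By (4.2), (4.4) and (2.2), this is at least $\frac32\mathcal E-CK\mathcal F-C\sqrt{K\psi}$. By (4.1),
$$C\sqrt{K\psi}\le\tfrac12+C'K\psi\le\tfrac12\mathcal E+C''K(\mathcal F+\psi).$$
Hence
$$Ls\ge\mathcal E-CK(\mathcal F+\psi). \tag{4.6}$$

**Step 3: the maximum principle.** Extend $V$ to a local real unit vector field $\tilde V$ such that, at $x_0$,
$$\nabla_{\bar e_i}\tilde V=Y_i:=\sum_{\alpha>1}\frac{\overline{\ell_i(V_\alpha)}}{\mu+1-\mu_\alpha}V_\alpha .$$
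This is possible because $Y_i\perp V$. Let $\zeta=H(\tilde V,\tilde V)$. Using $H(V,\cdot)=\mu g(V,\cdot)$ and $|\tilde V|=1$, we find $X\zeta=(\nabla_XH)(V,V)$ and
$$\begin{aligned}\nabla^2\zeta(e_i,\bar e_i)&=\nabla^4u(e_i,\bar e_i,V,V)+4\operatorname{Re}\ell_i(Y_i)-2(\mu g-H)(Y_i,\bar Y_i)\\&\ge\nabla^4u(e_i,\bar e_i,V,V)+G_i .\end{aligned}$$
By (4.1), $C|\ell_i|\le\varepsilon(b_i+G_i)+C'\mu/\varepsilon$. Together with (4.3)–(4.5), this gives
$$L\log\zeta\ge\frac1\mu\Big[\mathcal A+\sum_if_i\big((1-\varepsilon)G_i-(1+\varepsilon)b_i\big)\Big]-\frac C\varepsilon\mathcal F-\frac C\mu. \tag{4.7}$$

The function $\log\zeta+\varphi(s)+e^{-Nu}$ has a local maximum at $x_0$. Its gradient vanishes there, so $\ell_i(V)/\mu=-\varphi'e_is+a\,e_iu$. Therefore
$$2b_i/\mu\le\varphi''|e_is|^2+4a^2|e_iu|^2. \tag{4.8}$$
Now apply $L$ to this function and use (4.7), (4.6) and (2.4). When $\mu/K$ is large, (4.1) gives
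$$\frac C\mu+aRf_1\le\frac{\mathcal E}{16K}+C'\mathcal F .$$
We obtain
$$\begin{aligned}0\ge{}&\frac1\mu\Big[\mathcal A+\sum_if_i\big((1-\varepsilon)G_i-(1+\varepsilon)b_i\big)\Big]+\sum_if_i\big(\varphi''|e_is|^2+Na|e_iu|^2\big)\\&+\frac{\mathcal E}{16K}+\Big(2\kappa a-\frac C\varepsilon\Big)(\mathcal F+\psi).\end{aligned} \tag{4.9}$$
It remains to absorb the terms $b_i$.

**Step 4: splitting the indices.** Put $t=\mathcal E/(64a^2K^2)>0$, and define the disjoint sets
$$\mathcal S=\{i:f_i>t\},\qquad\mathcal I=\{k:f_k\le\varepsilon^2t\}.$$
By (4.8) and $\sum|e_iu|^2\le K$,
$$\sum_{i\notin\mathcal S}(1+\varepsilon)\frac{f_ib_i}\mu\le\sum_{i\notin\mathcal S}f_i\varphi''|e_is|^2+\frac{\mathcal E}{16K}. \tag{4.10}$$

If $k\notin\mathcal I$, then $|H(e_k,\cdot)|\le\sqrt{\mathcal E/f_k}\le8aK/\varepsilon$. So for $\mu/K$ large,
$$|H(e_k,\cdot)|\le\varepsilon\mu,\qquad|\lambda_k|\le2\varepsilon\mu\qquad(k\notin\mathcal I). \tag{4.11}$$

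If $i\in\mathcal S$ and $k\in\mathcal I$, then $f_k\le\varepsilon^2f_i$. Hence $|\lambda_k|>|\lambda_i|$, and so $\lambda_k>0$ by Lemma 2.1(a). Moreover
$$\lambda_k(\lambda_k+\lambda_i)f_k=1-f_k+\lambda_i\lambda_kf_k\ge1-\varepsilon^2-\varepsilon\ge1-2\varepsilon .$$
Keeping in $\mathcal A$ only these pairs $(i,k)$ and the pairs $(k,i)$, we get
$$\mathcal A\ge(1-2\varepsilon)\sum_{i\in\mathcal S}f_iA_i,\qquad A_i:=2\sum_{k\in\mathcal I}\frac{|(\nabla_VW)_{i\bar k}|^2}{\lambda_k}. \tag{4.12}$$

**Step 5: the indices in $\mathcal S$.** Fix $i\in\mathcal S$. Write
$$\xi=\tfrac1{\sqrt2}(V-\sqrt{-1}JV)=\sum_k\nu_ke_k,\qquad\sum_k|\nu_k|^2=1 .$$
Then $\mu\nu_k=\sqrt2H(\bar e_k,V)$. So (4.11) gives $|\nu_k|\le\sqrt2\varepsilon$ for $k\notin\mathcal I$. From $V=\sqrt2\,\bar\xi-\sqrt{-1}JV$ and (4.4),
$$\ell_i(V)=\sqrt2\sum_{k\in\mathcal I}\bar\nu_k(\nabla_VW)_{i\bar k}-\sqrt{-1}\,\ell_i(JV)+O(\varepsilon|\ell_i|+\mu).$$
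The unit vector $JV$ is orthogonal to $V$. By the Cauchy–Schwarz inequality, the first two terms on the right have moduli at most $\sqrt{pA_i}$ and $\sqrt{p'G_i}$, where
$$p=\sum_{k\in\mathcal I}\lambda_k|\nu_k|^2,\qquad p'=\tfrac12\big(\mu+1-H(JV,JV)\big).$$
By (4.11),
$$p\le\sum_{k=1}^n\lambda_k|\nu_k|^2+2\varepsilon\mu=\tfrac12\big(\mu+H(JV,JV)\big)+O(\sqrt K)+2\varepsilon\mu .$$
Thus $p+p'\le(1+3\varepsilon)\mu$ for $\mu/K$ large. Using Cauchy–Schwarz again, and (4.1),
$$\sqrt{b_i}\le\sqrt{(1+3\varepsilon)(A_i+G_i)}+C\varepsilon\big(\sqrt{b_i}+\sqrt{G_i}\big)+C\sqrt\mu .$$
For $\varepsilon_1$ small this implies $b_i\le(1+C\varepsilon)(A_i+G_i)+C\mu/\varepsilon$. Hence, for a uniform $C_3$,
$$(1-2\varepsilon)(A_i+G_i)-(1+\varepsilon)b_i\ge-C_3\varepsilon b_i-C\mu/\varepsilon. \tag{4.13}$$
Require also $2C_3\varepsilon_1\le1$. Then (4.8) and $\varepsilon a=\varepsilon_1N$ give
$$C_3\varepsilon b_i/\mu\le\varphi''|e_is|^2+Na|e_iu|^2. \tag{4.14}$$

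Substituting (4.10) and (4.12)–(4.14) into (4.9) leaves
$$0\ge\Big(2\kappa a-\frac C\varepsilon\Big)(\mathcal F+\psi)=\frac{2\kappa\varepsilon_1N-C}{\varepsilon}\,(\mathcal F+\psi).$$
Since $\mathcal F>0$, this is a contradiction once $N>C/(2\kappa\varepsilon_1)$. ∎

## 5. Estimates of all orders when $h\ge\Theta_c$

**Proposition 5.1.** *The estimates in Theorem 1.1(a) hold under (1.2) and $h\ge\Theta_c$.*

*Proof.* **The $C^2$ bound.** Let $\Gamma=\sup|\nabla u|$, and suppose $\Gamma\ge1$. By Proposition 4.1, $|H|\le2C_4\Gamma^2$ for a uniform $C_4$. Start at a point where $|\nabla u|=\Gamma$ and follow the unit-speed $\nabla$-geodesic $x(t)$ in the direction of $\nabla u$. Then
$$u(x(t))-u(x(0))\ge\Gamma t-C_4\Gamma^2t^2 .$$
At $t=1/(2C_4\Gamma)$ the right side equals $1/(4C_4)$. By Proposition 3.4, this $t$ has a uniform positive lower bound. Hence $\Gamma\le C$, and so $\|u\|_{C^2}\le C$.

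**The $C^{2,\alpha}$ bound.** For a Hermitian matrix $B$ and $0\le s\le\pi-\gamma$, define $G(B,s)$ by $\Psi(B-G(B,s)I)=s$. By the implicit function theorem, $G$ is smooth and $D_BG$ is positive definite. By Lemma 2.1(c), $G$ is concave in $B$. The equation says that $G(W,\psi)=0$.

In a chart, write $W=\Pi_x(D^2u)+S(x)$, where $S$ is now bounded in $C^1$. Fix a uniform $R'\ge\sup\|W\|$. By concavity, $u$ solves
$$\min_{\|B\|\le R'}\Big\{G(B,\psi(x))+D_BG(B,\psi(x))\big(\Pi_x(D^2u)+S(x)-B\big)\Big\}=0 .$$
This is a uniformly elliptic Bellman equation in the real Hessian, with uniformly Lipschitz coefficients. The Evans–Krylov theorem and Caffarelli's perturbation theorem [CC, Theorems 6.6 and 8.1] give $\|u\|_{C^{2,\alpha}}\le C$ for a uniform $\alpha>0$. Reductions of this kind appear in [TWWY].

**Higher derivatives.** Differentiate (1.1) once and apply the Schauder estimates. This bounds $u$ in $C^{3,\alpha}$. The coefficients and right side of the differentiated equation are then uniformly Lipschitz, which bounds $u$ in $C^{3,\beta}$ for every $\beta<1$. The bounds for $k>2$ follow by induction. ∎

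## 6. Proofs of Theorem 1.1 and Corollary 1.2

We keep the normalization $\underline u=0$. Let $C_0^{2,1/2}$ be the space of $C^{2,1/2}$ functions with mean zero. For any real $(1,1)$-form $W$ of class $C^{0,1/2}$, consider
$$\Phi_W:C_0^{2,1/2}\times\mathbb R\to C^{0,1/2},\qquad\Phi_W(w,b)=\Theta(W+\mathcal Dw+b\chi).$$
Its derivative at the origin is $(w,b)\mapsto Lw+b\mathcal F$, where $L$ and $\mathcal F$ are formed from $W$.

This derivative is an isomorphism, whatever the phase of $W$. Indeed, $L:C^{2,1/2}\to C^{0,1/2}$ is elliptic of index zero. Its kernel consists of the constants, by the strong maximum principle. Its range does not contain the positive function $\mathcal F$, by the maximum principle. Note also that $C^{2,1/2}$ solutions of the equations below are smooth, by Schauder theory.

We use a continuity path that moves the background form and keeps the phase fixed.

**Proposition 6.1.** *Suppose $h\ge\Theta_c$, $\Theta_\infty(\omega)>h$ and $c_-(h)\le0$. Then $\Theta(\omega_u+b\chi)=h$ for some smooth $u$ and some constant $b\ge0$.*

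*Proof.* Define $\rho_0\in C^\infty(M)$ by $\Theta(\omega+\rho_0\chi)=h$. At every point, $\Theta_\infty(\omega+\min(\rho_0,0)\chi)>h$. By compactness there is a smooth function $\rho_1<\min(\rho_0,0)$ with $\Theta_\infty(\omega+\rho_1\chi)>h$. Put
$$\rho_t=(1-t)\rho_0+t\rho_1\quad(0\le t\le1),\qquad\rho_t=(2-t)\rho_1\quad(1\le t\le2).$$
Then $\rho_t\ge\rho_1$ for all $t$. Consider the equations
$$\Theta\big(\omega_u+(\rho_t+b)\chi\big)=h. \tag{6.1}$$
Let $\mathcal T$ be the set of $t\in[0,2]$ for which there is a smooth solution $(u,b)$ with $b\ge0$. It contains $0$.

The set $\mathcal T$ is closed. At a minimum point of $u$ we have $\Theta(\omega+(\rho_t+b)\chi)\le\max h<n\pi/2$, which bounds $b$ from above. For $b\ge0$, the function $0$ is a $\mathcal C$-subsolution for the background form $\omega+(\rho_t+b)\chi$, with a margin independent of $t$ and $b$. So Proposition 5.1 gives compactness in $C^\infty$.

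We record two facts about an arbitrary solution of (6.1).

* If $0<t\le1$, then $b>0$. Indeed, at a maximum point of $u$ we have $\Theta(\omega+(\rho_t+b)\chi)\ge h$, so $b\ge\rho_0-\rho_t>0$ there.
* If $1\le t<2$, then $b\ne0$. Otherwise $\rho_t<0$ would give $\Theta(\omega_u)>h$ everywhere, contradicting $c_-(h)\le0$.

Suppose that $t_*=\max\mathcal T<2$. The implicit function theorem continues the solution at $t_*$ to slightly larger $t$, with $b$ continuous in $t$. These new solutions have $b>0$: use the first fact if $t_*<1$, and the second if $t_*\ge1$. This contradicts the maximality of $t_*$. Hence $2\in\mathcal T$. ∎

**Proof of Theorem 1.1.** The difference $w$ of two solutions satisfies $\operatorname{tr}(\tilde F\,\mathcal Dw)=0$, where $\tilde F>0$ is the average of $F$ along the segment joining them. So $w$ is constant. We have already seen that the condition in (b) is necessary. It therefore suffices to assume $c_-(h)\le0\le c_+(h)$ and to construct one solution satisfying the bounds in (a).

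Let $\epsilon_0\le\min(1,\gamma/2)$ and $h'=h+\epsilon_0\ge\Theta_c$. Then $\Theta_\infty(\omega)\ge h'+\gamma/2$ and $c_-(h')<0$. Proposition 6.1 gives $u'$ with $\sup u'=0$, and $b'\ge0$, such that $W'=\omega_{u'}+b'\chi$ satisfies $\Theta(W')=h'$.

Evaluating at a minimum point of $u'$ gives $b'\le C$. Proposition 5.1, applied to the background form $\omega+b'\chi$, gives $\|u'\|_{C^3}\le C$. These constants do not depend on $\epsilon_0$.

Thus $W'$ lies in a fixed bounded subset of $C^1$, and hence in a fixed compact subset of $C^{0,1/2}$. On this compact set, $D\Phi_W(0)$ is invertible and depends continuously on $W$, so its inverse is uniformly bounded. The second derivative of $\Phi_W$ is uniformly bounded on the unit ball. By the quantitative inverse function theorem, the image of the unit ball under $\Phi_{W'}$ contains a ball about $h'$ of uniform radius $r_0>0$, independent of $\epsilon_0$.

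Choose $\epsilon_0<r_0$. We obtain a smooth $u$ and $b\in\mathbb R$ with
$$\Theta(\omega_u+b\chi)=h,\qquad\|u\|_{C^{2,1/2}}\le C .$$
If $b>0$ then $c_+(h)<0$, and if $b<0$ then $c_-(h)>0$. Hence $b=0$. The higher estimates follow from Schauder theory as in Proposition 5.1; that step does not use the range of the phase. ∎

**Proof of Corollary 1.2.** (i) The hypothesis gives $\Theta_c-h\le c_-(h)\le c_+(h)\le0$. Apply Theorem 1.1(b) to the phase $h+c_+(h)$.

(ii) The hypotheses imply $\partial\bar\partial(\chi^k)=0$ for all $k$. By Stokes' theorem,
$$q(b)=\operatorname{Im}\Big(e^{-\sqrt{-1}h}\int_M\big(\chi+\sqrt{-1}(\omega_v+b\chi)\big)^n\Big)$$
is independent of $v$. The integrand defining $q(b)$ is a positive multiple of $\sin(\Theta(\omega_v+b\chi)-h)\,\chi^n$. So $q(0)=0$ is necessary for solvability.

Conversely, suppose $q(0)=0$. Since $\Theta-h<\pi$, no $v$ can have $\Theta(\omega_v)>h$ everywhere. Thus $c_-(h)\le0$. Proposition 6.1 gives a pair $(u,b)$ with $b\ge0$, and then $q(b)=0$. Computing with the eigenvalues $\lambda_k$ of $\omega_{\underline u}$, we find for $s\ge0$
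$$q'(s)=\sum_j\int_M\operatorname{Re}\Big(e^{-\sqrt{-1}h}\prod_{k\ne j}\big(1+\sqrt{-1}(\lambda_k+s)\big)\Big)\chi^n>0,$$
because $\sum_{k\ne j}\arctan(\lambda_k+s)-h\in(-\frac\pi2,\frac\pi2)$. Hence $b=0$. ∎

## 7. Proof of Theorem 1.3

We use the Jacob–Yau reduction of the equation on a surface to a Monge–Ampère equation [JY], at the boundary of the Kähler cone. We then reverse the sign and take a product with a torus. Write
$$\theta=(n-2)\arctan a-\vartheta\qquad\text{with }a\in\mathbb R,\ \vartheta\in(0,\pi).$$

**The surface.** Let $X$ be the blow-up of $\mathbb P^2$ at a point, with exceptional curve $\Sigma$ and a Kähler form $\chi$. Let $\Omega$ be the multiple of the pulled-back Fubini–Study form for which $\int\Omega^2=\csc^2\vartheta\int\chi^2$ and $\Omega\ge0$. Then $\Omega>0$ off $\Sigma$, and $\int_\Sigma\Omega=0$. Put $\alpha=\Omega-\cot\vartheta\,\chi$.

For smooth $v$, write $(\chi+\sqrt{-1}\alpha_v)^2=r_ve^{\sqrt{-1}\Theta(\alpha_v)}\chi^2$, where $r_v\ge1$. For $s\in(0,\pi)$,
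$$(\alpha_v+\cot s\,\chi)^2-\csc^2s\,\chi^2=\frac{r_v\sin(\Theta(\alpha_v)-s)}{\sin s}\,\chi^2. \tag{7.1}$$
Let $z=\int(\chi+\sqrt{-1}\alpha)^2$. Integrating (7.1) with $s=\vartheta$ shows that $e^{-\sqrt{-1}\vartheta}z$ is real. The Hodge index theorem gives $\int\Omega\wedge\chi\ge\csc\vartheta\int\chi^2$, so $\operatorname{Im}z>0$. Hence $z=|z|e^{\sqrt{-1}\vartheta}\neq0$, and
$$\int_Xr_v\sin(\Theta(\alpha_v)-s)\,\chi^2=|z|\sin(\vartheta-s). \tag{7.2}$$

Also $\int_\Sigma(\alpha_v+\cot\vartheta\,\chi)=0$. So for every smooth $v$ there is a point of $\Sigma$ where $\lambda_2(\alpha_v)\le-\cot\vartheta$. At that point
$$\Theta(\alpha_v)\le\vartheta-\operatorname{arccot}\lambda_1(\alpha_v)<\vartheta. \tag{7.3}$$

**The phases.** Fix a smooth function $\eta:X\to[0,1]$, not identically zero, with support in $X\setminus\Sigma$. For $0<t<\vartheta/2$ let $c_t=c_-(\vartheta+t\eta)$, computed for $(X,\chi,\alpha)$. We claim that
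$$-t\le c_t<0 .$$

For $0<s<\vartheta$ the form $\alpha+\cot s\,\chi$ is Kähler. By Yau's theorem [Ya], there is $v$ such that $\alpha_v+\cot s\,\chi$ is positive and its square is a constant multiple of $\chi^2$. By (7.1) and (7.2), $\sin(\Theta(\alpha_v)-s)>0$ everywhere. Since $2s-\pi<\Theta(\alpha_v)<\pi$, it follows that $\Theta(\alpha_v)>s$. Letting $s\uparrow\vartheta$ gives $c_t\ge-t$.

Suppose that $c_t\ge0$. Then for each $s\in(\vartheta/2,\vartheta)$ there is $v$ with $t\eta\le\Theta(\alpha_v)-s\le\pi-t$. By (7.2), $|z|\sin(\vartheta-s)\ge\int\sin(t\eta)\chi^2>0$. This is impossible as $s\uparrow\vartheta$, and the claim is proved.

Set $k_t=\vartheta+t\eta+c_t$. Then $|k_t-\vartheta|\le t$ and $k_t>\vartheta/2$. We have $\Theta_\infty(\alpha)\ge\vartheta$, with strict inequality on the support of $\eta$. Since $c_t<0$, it follows that $\Theta_\infty(\alpha)>k_t$ for small $t$. Also $0=c_-(k_t)\le c_+(k_t)$. On a surface $\Theta_c=0$, so Theorem 1.1(b) gives smooth functions $v_t$ with $\Theta(\alpha_{v_t})=k_t$. By (7.3), and because $\arctan\lambda_2>k_t-\pi/2$,
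$$\sup_X\lambda_1(\alpha_{v_t})\ge\cot t,\qquad\lambda_2(\alpha_{v_t})\ge-\cot(\vartheta/2). \tag{7.4}$$

**The product.** Let $(Y,\chi_Y)$ be a flat complex torus of dimension $n-2$ (a point if $n=2$). On $M=X\times Y$, with the product metric, put
$$\omega=-\alpha+a\chi_Y,\qquad u_t=-v_t,\qquad h_t=(n-2)\arctan a-k_t,\qquad h_0=\theta .$$
Then $\Theta(\omega_{u_t})=h_t$, $|h_t-\theta|\le t$, and $h_t\to\theta$ smoothly. The first inequality in (7.4) gives assertion 2.

By the second inequality in (7.4), $\lambda_1(\omega_{u_t})\le\max\{a,\cot(\vartheta/2)\}$. So there is $\gamma>0$, independent of $t$, with $\Theta_\infty(\omega_{u_t})\ge h_t+2\gamma$. Take $\underline u=u_{t_0}$ with $t_0\le\gamma/2$ small. This gives assertion 1.

The numbers $c_\pm(h)$ are continuous in $h$ for the uniform norm, and $c_\pm(h_t)=0$ for $t>0$. Hence $c_\pm(\theta)=0$. Finally, suppose that $\Theta(\omega_u)=\theta$ had a smooth solution, normalized by $\sup u=0$. The uniqueness argument of Section 6 holds for every phase, so $u$ would be invariant under translations of $Y$. Then $v=-u$ would solve $\Theta(\alpha_v)=\vartheta$ on $X$, contradicting (7.3). This proves assertion 3. ∎
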